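\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Renormalization of Critical Gaussian Multiplicative Chaos by Dominated Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
At the critical parameter $\gamma=\sqrt{2d}$, the martingale that defines Gaussian multiplicative chaos tends to zero. Duplantier, Rhodes, Sheffield and Vargas proved that, once multiplied by $\sqrt t$, it converges in probability to $\sqrt{2/\pi}$ times the derivative chaos.

We give a short proof of this theorem under its original hypotheses. Below a fixed barrier, the result follows by dominated convergence from the finiteness of one integral involving a single Brownian motion. The proof uses no rooted measure, no two-point estimate and no stochastic calculus. It assumes nothing about critical chaos: the existence and positivity of the derivative chaos are obtained along the way. A small modification covers two-dimensional free fields.
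\end{abstract}

\section{Introduction}

Gaussian multiplicative chaos originates in the work of Kahane \cite{Kah}, who gave a meaning to the exponential of a log-correlated Gaussian field $X$ on $\R^d$. The field is approximated by continuous fields $X_t$ with variance $t$ and independent increments in $t$, and one considers the measures
\begin{equation}\label{intro:M}
M_t(\mathrm{d}x)=e^{\gamma X_t(x)-\frac{\gamma^2}{2}t}\dd x .
\end{equation}
They form a positive martingale, whose limit is non trivial exactly when $\gamma^2<2d$. Throughout this paper we take the critical value $\gamma=\sqrt{2d}$.

Duplantier, Rhodes, Sheffield and Vargas gave two constructions of a non trivial measure at this value. In \cite{DRSV1} they showed that the derivative martingale
\begin{equation}\label{intro:D}
M'_t(\mathrm{d}x)=\big(\gamma t-X_t(x)\big)\,M_t(\mathrm{d}x)
\end{equation}
converges to a positive measure $M'$. The main theorem of \cite{DRSV2} is the Seneta--Heyde renormalization
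\begin{equation}\label{intro:SH}
\sqrt t\,M_t\longrightarrow\sqrt{2/\pi}\;M'\qquad\text{in probability as }t\to\infty .
\end{equation}
It makes Kahane's convexity inequalities available at criticality, and is the basis in \cite{DRSV2} for moment estimates and for the KPZ relation. See \cite{Pow} for a survey of later developments.

The original proof of \eqref{intro:SH} adapts the work of A\"{\i}d\'ekon and Shi \cite{AS} on branching random walks. It estimates the variance of a ratio of two truncated masses under a rooted measure, and relies on uniform integrability and on a bound for the maximum, both taken from \cite{DRSV1}. Lacoin \cite{Lac} gave a much shorter, self-contained proof. He recovers the truncated derivative martingale as a limit of conditional expectations of the truncated $\sqrt t\,M_t$, as Boutaud and Maillard \cite{BM} had done for branching random walks. He then proves concentration by means of two-point estimates on the truncated density. The shortest argument that we know is due to Cai, Chen, Fang and Guo \cite[Section 3.2]{CCFG}, for a smooth kernel on the circle and a fixed barrier. They apply It\^o's formula to the same conditional expectations and reduce the bracket to a one-point integral. This integral is estimated as a function of the current and terminal times, with a separate treatment of its singularity at the terminal time, and the error is split into three terms at an intermediate time.

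In all these proofs for the chaos, the main work is a second moment estimate for the renormalized quantity itself. Here we make no such estimate, thanks to two observations.
\begin{enumerate}
\item The truncated density of $M_t$ is a supermartingale whose mean is asymptotically proportional to $t^{-1/2}$. Its value at time $t$ can therefore be replaced by the conditional expectation of its value at time $(1+\varepsilon)t$, with a relative error of order $\varepsilon$ in $L^1$. After multiplication by $\sqrt t$, the new density is bounded \emph{pointwise} by a constant times the truncated density of $M'_t$.
\item Two points evolve independently after a time determined by their distance. Conditioning at that time and using $2ab\le a^2+b^2$ bounds the second moment of a spatial integral by an expression involving one Brownian motion. For the truncated density of $M'_t$, this expression is bounded in $t$.
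\end{enumerate}
Dominated convergence then proves \eqref{intro:SH} below the barrier. The barrier is removed by H\"older's inequality, with the Brownian estimate already used in the second point.

\vspace{2mm}
\noindent{\bf Further remarks on the origin of the ideas.}
The truncation, and the conditioning at the decorrelation time, come from \cite{DRSV1,DRSV2}. The identification of the limit through conditional expectations is that of \cite{BM,Lac}. The truncated derivative martingale was shown to be bounded in $L^2$ in \cite{RV,Lac}. The second observation is an elementary counterpart of the bracket bound of \cite{CCFG}, and we borrow their form of it when we treat free fields. The first observation is modelled on the proof of the monotone density theorem \cite[Theorem 1.7.2]{BGT}; to our knowledge it has not been used for \eqref{intro:SH} before. The bound on the maximum is known in sharper forms for more regular kernels \cite{DRSV1,Lac,CCFG}, and our proof of it is a version of the usual union bound at the first crossing. The longer arguments do give more in other directions: \cite{CCFG} obtains a rate of convergence, and \cite{Lac} also treats mollified fields and limits of subcritical measures.

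\vspace{2mm}
\noindent{\bf Organization of the paper.}
Section \ref{setup} describes the fields. The results are stated in Sections \ref{sec:der} and \ref{sec:renorm}, and extended to free fields in Section \ref{sec:free}. Appendix \ref{app:aux} lists the textbook facts that we use, and Appendix \ref{app:main} contains the whole proof of the main theorem. Appendix \ref{app:free} is needed only for Section \ref{sec:free}.

\section{Setup}\label{setup}

\subsection{Notations}

We write $|A|$ for the Lebesgue measure of $A$ and $B(x,r)$ for the closed ball. A \emph{test function} is a bounded nonnegative Borel function $\varphi$ with bounded support, and $\mu(\varphi)=\int\varphi\dd\mu$. We set
\[
\gamma=\sqrt{2d},\qquad a_t=\sqrt{\pi t/2}.
\]

\subsection{$\star$-scale invariant kernels}\label{sec:star}

Our hypotheses are those of \cite[Section 2.2]{DRSV2}. Let $k$ be a stationary covariance kernel on $\R^d$ that has compact support, satisfies $k(0)=1$ and is Lipschitz at $0$. Then $k$ is continuous, $|k|\le1$, and there is a constant $L$ with $1-k(x)\le L|x|$ for all $x$. The kernel need not be nonnegative, radial or differentiable.

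Let $(X_t(x))_{t\ge0,\,x\in\R^d}$ be the centered Gaussian field with
\[
\E[X_s(x)X_t(y)]=K_{s\wedge t}(x-y),\qquad
K_t(x)=\int_1^{e^t}\frac{k(ux)}{u}\dd u=\int_0^tk(e^rx)\dd r .
\]
For $s\le t$ we have
\begin{equation}\label{incr}
\E\big[(X_t(y)-X_s(x))^2\big]\le t-s+2Le^s|x-y| ,
\end{equation}
so we may take $X$ continuous in $(t,x)$. Let $\F_t$ be the sigma-algebra generated by the field up to time $t$. The increments after time $t$ are independent of $\F_t$. For each $x$, the process $(X_t(x))_{t\ge0}$ is a standard Brownian motion, which we call the \emph{path at $x$}. The measures $M_t$ and $M'_t$ are defined by \eqref{intro:M} and \eqref{intro:D}.

\section{Derivative multiplicative chaos}\label{sec:der}

The limit in \eqref{intro:SH} is defined by the following result of \cite{DRSV1}. We prove it together with the main theorem.

\begin{theorem}\label{th:der}
Let $\varphi$ be a test function. Almost surely, $M_t(\varphi)\to0$ and $M'_t(\varphi)$ converges to a finite limit $M'(\varphi)\ge0$. If $\int\varphi>0$, then $M'(\varphi)>0$ almost surely.
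\end{theorem}

\section{Renormalization}\label{sec:renorm}

The main theorem is \cite[Theorem 5]{DRSV2}.

\begin{theorem}\label{th:SH}
For every test function $\varphi$, and in particular for the indicator of any bounded open set,
\[
\sqrt t\,M_t(\varphi)\longrightarrow\sqrt{\frac2\pi}\,M'(\varphi)\qquad\text{in probability as }t\to\infty .
\]
The convergence also holds in probability in the space of Radon measures with the vague topology.
\end{theorem}

\section{Case of two-dimensional free fields}\label{sec:free}

The compact support of $k$ enters the proof in only one lemma, and can be replaced by an integrability condition. Let $U\subset\R^d$ be a closed cube, and let $X$ be a continuous centered Gaussian field on $\R_+\times U$ with
\[
\E[X_s(x)X_t(y)]=K_0(x,y)+\int_0^{s\wedge t}Q_r(x,y)\dd r ,
\]
where $Q$ is continuous. We assume that, for some $c\ge1$, all $r\ge0$ and all $x,y\in U$:
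\begin{description}
\item[H.1] $\int_U|Q_r(x,z)|\dd z\le ce^{-dr}$,
\item[H.2] $1/c\le Q_r(x,x)\le1$ and $1-Q_r(x,x)\le ce^{-r}$,
\item[H.3] $|Q_r(x,x)-Q_r(x,y)|\le ce^r|x-y|$.
\end{description}
In \eqref{intro:M} and \eqref{intro:D}, the variance $t$ is now replaced by $\E[X_t(x)^2]$.

\begin{theorem}\label{th:gen}
Under {\rm H.1--H.3}, Theorems \ref{th:der} and \ref{th:SH} hold on $U$.
\end{theorem}

This applies to the three cut-offs of free fields considered in \cite{DRSV2}. Let $p_D$ be the transition density of planar Brownian motion killed on leaving $D$.

\begin{corollary}\label{cor:free}
Let $d=2$. Theorems \ref{th:der} and \ref{th:SH} hold, for test functions with compact support in $D$, in the following cases.
\begin{enumerate}
\item $D=\R^2$ and $X$ is the $\star$-scale cut-off of the massive free field, given by $k(z)=\frac12\int_0^\infty e^{-\frac{m^2|z|^2}{2v}-\frac v2}\dd v$ with $m>0$.
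\item $\E[X_s(x)X_t(y)]=\pi\int_{e^{-2(s\wedge t)}}^\infty e^{-m^2u/2}p_D(u,x,y)\dd u$, where either $D$ is a bounded domain and $m=0$, or $D=\R^2$ and $m>0$.
\end{enumerate}
\end{corollary}

\appendix

\section{Auxiliary results}\label{app:aux}

Besides martingale convergence, the main proof uses three classical facts.

\vspace{2mm}
\noindent{\bf Cameron--Martin formula.} Weighting $\P$ by $e^{\gamma X_t(x)-\frac{\gamma^2}{2}\E[X_t(x)^2]}$ preserves the covariance of the field and gives $X_s(y)$ the mean $\gamma\E[X_s(y)X_t(x)]$.

\vspace{2mm}
\noindent{\bf Reflection principle.} A Brownian motion started at $y>0$ and killed at $0$ is alive at time $u$ with probability
\begin{equation}\label{surv}
\frac1{a_u}\int_0^ye^{-\frac{z^2}{2u}}\dd z .
\end{equation}
Its density at time $u$ at a point $z>0$ is
\begin{equation}\label{dens}
\frac1{\sqrt{2\pi u}}\,e^{-\frac{(z-y)^2}{2u}}\big(1-e^{-2yz/u}\big)\le yz\,u^{-3/2}.
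\end{equation}

\noindent{\bf Gaussian suprema.} The next lemma combines Dudley's entropy bound with the Borell--TIS inequality \cite[Theorems 1.3.3 and 2.1.1]{AT}.

\begin{lemma}\label{lem:sup}
Let $G$ be a continuous centered Gaussian field on a compact subset of $[-1,1]^{d+1}$ containing $0$. Suppose that $G(0)=0$ and $\E[(G(u)-G(v))^2]\le L'|u-v|$ for all $u,v$. Then, for every $q>0$, $\E[e^{q\sup G}]$ is bounded by a constant depending only on $q$, $L'$ and $d$.
\end{lemma}

\section{Proofs of Sections \ref{sec:der} and \ref{sec:renorm}}\label{app:main}

Fix a closed cube $U$ and a test function $\varphi\le1$ that vanishes outside $U$. Constants $C$ depend only on $d$, $k$ and $U$. Given $\beta\ge1$, set
\begin{align*}
W_t(x)&=e^{\gamma X_t(x)-dt}, & Y_t(x)&=\beta+\gamma t-X_t(x),\\
w_t(x)&=W_t(x)\one_{\{\tau_x>t\}}, & f_t(x)&=Y_t(x)\,w_t(x),
\end{align*}
where $\tau_x=\inf\{t\ge0:Y_t(x)=0\}$. The truncated masses are
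\[
R_t=\int_U\varphi(x)w_t(x)\dd x,\qquad Z_t=\int_U\varphi(x)f_t(x)\dd x .
\]
We omit $x$ when only one point is involved. Since $\gamma^2=2d$,
\begin{equation}\label{crit}
W_t=e^{\gamma\beta+dt-\gamma Y_t}.
\end{equation}
The factor $e^{dt}$ will cancel against the volume of a ball of radius $e^{-t}$.

\subsection{Convergence below the barrier}

\begin{proposition}\label{prop:main}
For each $\beta\ge1$, $Z_t$ converges almost surely and in $L^2$ to a limit $Z_\infty$ with mean $\beta\int\varphi$. Moreover $a_tR_t\to Z_\infty$ in $L^1$.
\end{proposition}

We need two lemmas, which are proved right after the proposition. The first concerns a single Brownian motion.

\begin{lemma}\label{lem:one}
The process $(f_t)_t$ is a martingale with $f_0=\beta$. For $0\le s<T$, the variable $\E[w_T(x)|\F_s]$ is a function of the path at $x$, and
\begin{gather}
\E[w_T|\F_s]\le\min\Big(w_s,\frac{f_s}{a_{T-s}}\Big),\qquad
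\lim_{T\to\infty}a_T\,\E[w_T|\F_s]=f_s,\label{cond}\\
\E\big[w_se^{-Y_s}\big]\le C\beta(1+s)^{-3/2},\label{ballot}\\
e^{-ds}\,\E[f_s^2]\le C\beta e^{\gamma\beta}(1+s)^{-3/2}.\label{square}
\end{gather}
\end{lemma}

\begin{lemma}\label{lem:avg}
Let $(\xi(x))_{x\in U}$ be a measurable process, bounded in $L^2$, such that each $\xi(x)$ is a function of the path at $x$. Then
\begin{equation}\label{avg}
\E\Big[\Big(\int_U\xi(x)\dd x\Big)^2\Big]\le C\int_U\int_0^\infty e^{-dr}\,\E\Big[\E[\xi(x)|\F_r]^2\Big]\dd r\dd x .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Take first $\xi=\varphi f_t$ in \eqref{avg}. We have $\E[f_t|\F_r]=f_{r\wedge t}$, and $\E[f_{r\wedge t}^2]\le\E[f_r^2]$ by Jensen's inequality. The integrand in \eqref{avg} is thus at most $e^{-dr}\E[f_r^2]$, which is integrable by \eqref{square}. So the martingale $Z$ is bounded in $L^2$, and the first assertion follows.

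Now fix $\varepsilon>0$, and put
\[
T=(1+\varepsilon)t,\qquad g_t=a_T\,\E[w_T|\F_t].
\]
By \eqref{cond}, $0\le g_t\le\kappa f_t$, where $\kappa=a_T/a_{T-t}=\sqrt{1+1/\varepsilon}$ does not depend on $t$. Hence
\[
\big|\E[g_t-f_t|\F_r]\big|\le\kappa f_{r\wedge t}\qquad\text{for all }r\ge0 .
\]
For fixed $r$ and $t\ge r$, this conditional expectation equals $a_T\E[w_T|\F_r]-f_r$. It tends to $0$ as $t\to\infty$, pointwise by \eqref{cond}, and in $L^2$ because it is dominated by $\kappa f_r$. Take $\xi=\varphi\,(g_t-f_t)$ in \eqref{avg}. The integrand tends to $0$ and is at most $\kappa^2e^{-dr}\E[f_r^2]$. By dominated convergence,
\begin{equation}\label{step1}
\int_U\varphi(x)g_t(x)\dd x-Z_t\longrightarrow0\qquad\text{in }L^2 .
\end{equation}

It remains to compare $g_t$ with $a_tw_t$. Both are at most $a_Tw_t=\sqrt{1+\varepsilon}\,a_tw_t$, by \eqref{cond}. Both have means tending to $\beta$, by \eqref{cond} with $s=0$. Therefore
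\[
\E|a_tw_t-g_t|\le\E[a_Tw_t-a_tw_t]+\E[a_Tw_t-g_t]\longrightarrow2\beta\big(\sqrt{1+\varepsilon}-1\big)\le\beta\varepsilon .
\]
Integrating over $U$ and using \eqref{step1}, we get $\limsup_t\E|a_tR_t-Z_t|\le\beta\varepsilon|U|$. Since $\varepsilon$ is arbitrary, the proof is complete.
\end{proof}

\subsubsection{Proofs of auxiliary lemmas}

\begin{proof}[Proof of Lemma \ref{lem:one}]
Under the weight $W_T$, the process $Y$ is a Brownian motion on $[0,T]$ started at $\beta$. The Markov property and \eqref{surv} give
\begin{equation}\label{formula}
\E[w_T|\F_s]=\frac{w_s}{a_u}\int_0^{Y_s}e^{-\frac{z^2}{2u}}\dd z,\qquad u=T-s .
\end{equation}
This is a function of the path at $x$, and \eqref{cond} can be read from it. The convergence in \eqref{cond} is dominated by $\sqrt2f_s$ once $T\ge2s$. So $f$ is an $L^1$ limit of martingales, and hence a martingale.

The left side of \eqref{ballot} is at most $1$. By \eqref{dens}, it is also at most $\beta s^{-3/2}\int_0^\infty ze^{-z}\dd z=\beta s^{-3/2}$. This proves \eqref{ballot}. Finally, by \eqref{crit} and since $\gamma>1$,
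\[
e^{-ds}f_s^2=e^{\gamma\beta}\,Y_s^2e^{-\gamma Y_s}w_s\le Ce^{\gamma\beta}e^{-Y_s}w_s ,
\]
so \eqref{square} follows from \eqref{ballot}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:avg}]
Choose $\rho\ge\operatorname{diam}U$ such that $k(z)=0$ for $|z|\ge\rho$. Given $x\ne y$ in $U$, let $r=\ln(\rho/|x-y|)\ge0$. Then $k(e^s(x-y))=0$ for all $s\ge r$. The increments after time $r$ of the paths at $x$ and at $y$ are uncorrelated with each other and with the field up to time $r$, so these three Gaussian families are independent. Writing $\xi_r(x)=\E[\xi(x)|\F_r]$, we obtain
\[
\E[\xi(x)\xi(y)]=\E[\xi_r(x)\xi_r(y)]\le\tfrac12\E[\xi_r(x)^2]+\tfrac12\E[\xi_r(y)^2].
\]
Integrate over $U\times U$. The two terms contribute equally, by symmetry. For fixed $x$, the map $y\mapsto r$ sends Lebesgue measure on $B(x,\rho)\supset U$ to a constant multiple of $e^{-dr}\dd r$ on $\R_+$. This gives \eqref{avg}.
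\end{proof}

\subsection{Removing the barrier}

\begin{lemma}\label{lem:bar}
Let $E_\beta$ be the event that $Y_t(x)>0$ for all $t\ge0$ and $x\in U$. Then $\P(E_\beta^c)\le C\beta e^{-\gamma\beta}$.
\end{lemma}

\begin{proof}
For an integer $n\ge0$ and $x\in U$, let
\[
\Delta_n(x)=\sup\big\{X_t(y)-X_n(x):\ t\in[n,n+1],\ y\in U\cap B(x,e^{-n})\big\}.
\]
Put $q=4\gamma+3$. We claim that
\begin{equation}\label{osc}
\E\big[W_ne^{q\Delta_n}\big]\le\E\big[e^{q\Delta_n}\big]\le C .
\end{equation}
The first inequality holds because the weight $W_n(x)$ shifts $X_t(y)-X_n(x)$ by $\gamma(K_n(y-x)-n)\le0$. The second is Lemma \ref{lem:sup} for the field $(u,z)\mapsto X_{n+u}(x+e^{-n}z)-X_n(x)$. By \eqref{incr}, we may take $L'=1+2eL$ for all $n$ and $x$.

Suppose that $E_\beta$ fails. By continuity and compactness, there is a first time $t>0$ at which $Y_t(y)=0$ for some $y\in U$. Let $n$ be the integer with $n<t\le n+1$. Every $x\in U\cap B(y,e^{-n})$ satisfies $\tau_x>n$ and
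\[
Y_n(x)=Y_n(x)-Y_t(y)\le X_t(y)-X_n(x)\le\Delta_n(x).
\]
These points fill a volume at least $e^{-dn}/C$, so
\[
\one_{E_\beta^c}\le C\sum_{n\ge0}\int_Ue^{dn}\,\one_{\{\tau_x>n,\ Y_n(x)\le\Delta_n(x)\}}\dd x .
\]
By \eqref{crit}, the integrand equals
\[
e^{-\gamma\beta}w_ne^{\gamma Y_n}\one_{\{Y_n\le\Delta_n\}}
\le e^{-\gamma\beta}\big(w_ne^{-Y_n}\big)^{3/4}\big(W_ne^{q\Delta_n}\big)^{1/4}.
\]
By H\"older's inequality, \eqref{ballot} and \eqref{osc}, its expectation is at most $C\beta^{3/4}e^{-\gamma\beta}(1+n)^{-9/8}$. Summing over $n$ proves the lemma.
\end{proof}

\subsection{Proof of Theorems \ref{th:der} and \ref{th:SH}}\label{app:end}

\noindent{\bf Convergence.}
On $E_\beta$ we have, for all $t$,
\[
R_t=M_t(\varphi),\qquad Z_t=M'_t(\varphi)+\beta M_t(\varphi).
\]
The nonnegative martingale $M_t(\varphi)$ converges almost surely. Its limit vanishes on $E_\beta$, because $R_t\to0$ in $L^1$ by Proposition \ref{prop:main}. Hence $M'_t(\varphi)\to Z_\infty$ almost surely on $E_\beta$. Since $\P(E_\beta)\to1$, the two almost sure convergences of Theorem \ref{th:der} follow, with $M'(\varphi)=Z_\infty$ on $E_\beta$. For $\delta>0$, we then have
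\[
\P\big(|a_tM_t(\varphi)-M'(\varphi)|>\delta\big)\le\P(E_\beta^c)+\delta^{-1}\E|a_tR_t-Z_\infty| .
\]
Letting $t\to\infty$ and then $\beta\to\infty$ gives $a_tM_t(\varphi)\to M'(\varphi)$ in probability.

\vspace{2mm}
\noindent{\bf Positivity.}
Assume $\int\varphi>0$. Since $M_t(\varphi)\ge R_t$, we have $M'(\varphi)\ge Z_\infty$ almost surely, and so $\P(M'(\varphi)=0)<1$. Choose $t_j\to\infty$ along which $a_tM_t(\varphi)$ converges almost surely. For each $s$, the function $W_s$ is bounded above and away from $0$ on $U$. The event $\{a_{t_j}M_{t_j}(\varphi)\to0\}$ is therefore unchanged if $W_{t_j}$ is replaced by $W_{t_j}/W_s$, and so it is independent of $\F_s$. As $s$ is arbitrary, its probability is $0$ or $1$. Thus $\P(M'(\varphi)=0)=0$.

\vspace{2mm}
\noindent{\bf Convergence of the measures.}
The vague topology on positive Radon measures is generated by the integrals of a countable family of continuous test functions. On $E_\beta$, the measures $M'_t+\beta M_t$ are positive on $U$, and $M_t(U)\to0$. Applying Theorem \ref{th:der} to this family, in an increasing sequence of cubes, shows that $M'_t$ almost surely converges vaguely to a positive Radon measure $M'$. The convergence in probability of $a_tM_t(\varphi)$ for each member of the family then gives the last assertion of Theorem \ref{th:SH}.\qed

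\section{Proofs for free fields}\label{app:free}

\begin{proof}[Proof of Theorem \ref{th:gen}]
Constants now depend on $d$, $c$ and $U$. Suppose first that $X_0=0$. The path at $x$ is a Brownian motion run with the deterministic clock $\sigma_t(x)=\int_0^tQ_r(x,x)\dd r$. By H.2,
\[
t-c\le\sigma_t\le t,\qquad\sigma_T-\sigma_s\ge(T-s)/c .
\]
Set $W_t=e^{\gamma X_t-d\sigma_t}$ and $Y_t=\beta+\gamma\sigma_t-X_t$, and keep the other definitions of Appendix \ref{app:main}. Then \eqref{crit} holds up to a factor in $[e^{-dc},1]$. We check the three lemmas.

\vspace{1mm}
\emph{Lemma \ref{lem:one}.} Formula \eqref{formula} holds with $u=\sigma_T-\sigma_s$, and \eqref{dens} is applied at time $\sigma_s\ge s/c$. The lemma follows with $\sqrt c\,f_s/a_{T-s}$ in the first part of \eqref{cond}. In Proposition \ref{prop:main} this multiplies $\kappa$ by $\sqrt c$. The means $a_t\E[w_t(x)]$ now depend on $x$, but they are at most $\sqrt c\,\beta$, so their limits may be taken under the integral over $U$.

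\vspace{1mm}
\emph{Lemma \ref{lem:avg}.} We replace independence by a bracket bound, as in \cite{CCFG}. By It\^o's representation theorem \cite[Chapter V, \S3]{RY}, a square integrable function of the path at $x$ can be written $\xi(x)=\E[\xi(x)]+\int_0^\infty H_r(x)\dd X_r(x)$ with $H(x)$ predictable. The function $h_x(r)=\E\big[\E[\xi(x)|\F_r]^2\big]$ is then absolutely continuous, with $h_x'(r)=Q_r(x,x)\E[H_r(x)^2]$. By H.2,
\begin{align*}
\E[\xi(x)\xi(y)]&=\E[\xi(x)]\,\E[\xi(y)]+\int_0^\infty Q_r(x,y)\,\E[H_r(x)H_r(y)]\dd r\\
&\le\frac{h_x(0)+h_y(0)}2+c\int_0^\infty|Q_r(x,y)|\,\frac{h_x'(r)+h_y'(r)}2\dd r .
\end{align*}
By symmetry and H.1, the integral of this over $U\times U$ is at most
\[
C\int_U\Big(h_x(0)+\int_0^\infty e^{-dr}h_x'(r)\dd r\Big)\dd x=Cd\int_U\int_0^\infty e^{-dr}h_x(r)\dd r\dd x .
\]

\emph{Lemma \ref{lem:bar}.} By H.2 and H.3, \eqref{incr} holds with $L=c$. The shift in the proof of \eqref{osc} is now $\gamma\int_0^n(Q_r(x,y)-Q_r(x,x))\dd r\le\gamma c$. At the first crossing we get $Y_n(x)\le\Delta_n(x)+\gamma c$, because $\sigma_n(x)-\sigma_t(y)\le c$. These changes affect only the constant.

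\vspace{1mm}
Section \ref{app:end} now applies as written. For general $X_0$, let $\overline M_t$ and $\overline M{}'_t$ be the measures built from $X-X_0$, a field independent of $X_0$. With $v(x)=K_0(x,x)$ and $\psi=\varphi\,e^{\gamma X_0-dv}$, we have
\[
M_t(\varphi)=\overline M_t(\psi),\qquad M'_t(\varphi)=\overline M{}'_t(\psi)+\overline M_t\big((\gamma v-X_0)\psi\big).
\]
The last term tends to $0$ almost surely, since $\overline M_t(U)$ does. Conditionally on $X_0$, the function $\psi$ is a test function, and the case already treated gives the result.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:free}]
By linearity it suffices to check the hypotheses of Theorem \ref{th:gen} on a closed square $U\subset D$.

In the first case, $Q_r(x,y)=k(e^r(x-y))$ and $k(0)=1$. The kernel $k$ is integrable by Fubini's theorem, and $0\le1-k(z)\le C|z|$ because $1-e^{-a}\le\sqrt a$. This gives H.1--H.3.

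In the second case, $Q_r(x,y)=2\pi u\,e^{-m^2u/2}p_D(u,x,y)$ with $u=e^{-2r}\le1$. Condition H.1 follows from $\int p_D(u,x,y)\dd y\le1$. Choose $\delta>0$ with $B(x,\delta)\subset D$ for all $x\in U$. The number $2\pi u\,p_D(u,x,x)$ is the probability that a Brownian bridge from $x$ to $x$ of duration $u$ stays in $D$. It is at least $\P(\sup|b|<\delta e^r)$, where $b$ is a standard planar bridge. This probability is positive, increases with $r$, and is at least $1-Ce^{-r}$ by Markov's inequality. Since also $1-e^{-m^2u/2}\le Ce^{-2r}$, H.2 follows.

The function $p_D(\cdot,x,\cdot)$ solves the heat equation, and is at most $1/(\pi u)$ on $[u/2,u]\times B(y,\delta\sqrt u)$. The interior gradient estimate \cite[Section 2.3.3]{Ev} bounds its gradient at $(u,y)$ by $Cu^{-1/2}$ times its supremum on this cylinder. Thus $|\nabla_yQ_r(x,y)|\le Ce^r$ on $U$, which gives H.3. For $u\ge1$, use the same estimate on $[u-\frac12,u]\times B(y,\delta)$. As $e^{-m^2u/2}\sup p_D(u,\cdot,\cdot)$ decays exponentially, $K_0$ is Lipschitz on $U\times U$. Together with \eqref{incr} for $X-X_0$, this provides a continuous version of $X$.
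\end{proof}

\end{document}
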